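\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dev}{dev}

\title{Optimal Approximations of Envy Freeness Among Couples and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible goods are divided among $n$ groups of $k$ agents with additive valuations, eliminating envy can require removing $\Theta(\sqrt{nk})$ goods, even for couples. We determine how this barrier changes if agents tolerate a multiplicative gap. An allocation is $\alpha$-EF$c$ if every agent values her group's bundle at least $\alpha$ times as much as any other bundle with up to $c$ goods removed.

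For groups of size $k$ and $\alpha>0$, such allocations exist for every number of groups \emph{if and only if} $\alpha\le 1/k$ and $c\ge k$. Maximum Nash welfare attains both bounds and is thus optimal among all rules. For fixed $\alpha\in(1/k,1)$, the optimal $c$ is $\Theta(\log N)$, where $N=nk$. For $\alpha=1-\varepsilon\ge 3/4$, it is $\Theta(\min\{\sqrt N,\ \ln(e+N\varepsilon^2)/\varepsilon\})$, with absolute constants, for all $n,k\ge2$.

We also answer a question of G\"olz and Yaghoubizade in the negative: one cannot guarantee EF1 to one partner of each couple and PROP1 to the other. Finally, PROP1 is incompatible with fractional Pareto optimality among couples, so their PROP2 guarantee is optimal for such allocations.
\end{abstract}

\section{Introduction}
A painter leaves her canvases to the housing cooperative in which she lived. Each apartment is home to a couple, and both partners will enjoy whatever ends up on their walls. Their tastes can be opposite: Mira cares only for landscapes and her partner Jonas only for portraits. The board would like to divide the paintings so that no resident, on visiting a neighbor, has much reason for envy.

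If every apartment had a single resident, the board could ensure \emph{envy freeness up to one good (EF1)}, however large the building~\cite{LMMS04}. It could even do so efficiently in the sense of Pareto, by maximizing Nash welfare~\cite{CKM19}. G\"olz and Yaghoubizade~\cite{GY25} showed that EF1 remains achievable for two couples but not for three. They asked which approximations of EF1 and of proportionality survive for small groups.

For proportionality, the news has been good: the number of goods by which an agent falls short of her share can be bounded in terms of the group size alone~\cite{GY25,MM26}. For envy, it has been bad. Dupr\'e la Tour~\cite{DlT26} proved that, among $n$ couples, some agent may have to disregard $\Omega(\sqrt n)$ goods in a neighbor's bundle. This is as many as if the same agents formed two large groups.

That lower bound counts every shortfall, including one that is a tiny fraction of the agent's utility. The board may well be content if Mira finds her paintings $99\%$ as good as her neighbor's, or perhaps half as good. This leads to our question:
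\begin{quote}
\emph{If agents accept a bundle worth an $\alpha$ fraction of another group's bundle, how many goods must they still disregard? When is this number independent of the number of groups?}
\end{quote}

\subsection{Our Techniques and Results}
Let $c^*(n,k,\alpha)$ be the smallest $c$ such that $n$ groups of $k$ agents always have an $\alpha$-EF$c$ allocation, and let $N=nk$. For $n,k\ge2$ we prove the following bounds. Only the case $\alpha=1$ was previously known to be tight~\cite{MS22,DlT26}.
\begin{center}
\begin{tabular}{lll}
\toprule
factor & $c^*(n,k,\alpha)$ & \\
\midrule
$0<\alpha\le 1/k$ & at most $k$; exactly $k$ for $n\ge n_0(k)$ & Theorems~\ref{thm:mnw} and~\ref{thm:threshold}\\
fixed $\alpha\in(1/k,1)$ & $\Theta_\alpha(\log N)$ & Corollary~\ref{cor:fixed}\\
$\alpha=1-\varepsilon$, $0\le\varepsilon\le 1/4$ & $\Theta\big(\min\{\sqrt N,\ \ln(e+N\varepsilon^2)/\varepsilon\}\big)$ & Theorem~\ref{thm:main}\\
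\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:constant} identifies all guarantees that are independent of $n$. There is a single strongest one, $\frac1k$-EF$k$. No constant number of additional removed goods improves the factor, and no reduction of the factor saves a single good. Every maximum Nash welfare allocation has this guarantee. Both impossibilities come from one random instance with binary valuations.

Section~\ref{sec:near} treats factors close to one. Tolerating a gap of $1\%$ lowers the number of goods from $\Theta(\sqrt N)$ to $\Theta(\log N)$, and our bounds match throughout the transition. The upper bound rests on a multicolor discrepancy theorem with mixed relative and additive error. For the lower bound, we show that every bundle of a suitable instance suffers a large deviation in the eyes of some agent.

Section~\ref{sec:prop} turns to proportionality among couples. G\"olz and Yaghoubizade ask whether one partner in each couple can be EF1 while the other is PROP1. We show that even EF$c$ for one and PROP$c$ for the other requires $c=\Omega(\sqrt n)$. We also give twelve couples for whom no PROP1 allocation is fractionally Pareto optimal. We do not settle their conjecture that PROP1 alone is always achievable for couples.

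\subsection{Related Work}
Kyropoulou et al.~\cite{KSV20} studied EF$c$ for groups and proved a logarithmic lower bound for two large groups. EF1 for two couples is due to Bu et al.~\cite{BLL23} and to G\"olz and Yaghoubizade~\cite{GY25}. Manurangsi and Suksompong~\cite{MS22} obtained EF$c$ with $c=O(\sqrt N)$ from multicolor discrepancy~\cite{DS03}. Lower bounds were improved by Caragiannis et al.~\cite{CLS25}, who use random instances, by Manurangsi and Meka~\cite{MM26}, and by Dupr\'e la Tour~\cite{DlT26}. For proportionality, see~\cite{GY25,MM26,SSCK26}. These bounds concern the factor $\alpha=1$.

For individuals and goods arriving online, Cohen et al.~\cite{CTW26} show that random assignment is approximately envy-free up to a number of goods that does not depend on how many goods there are. Independent random assignment is also the natural route to the $O(\log N)$ bound for fixed $\alpha$. It does not reach the optimal bound as $\varepsilon$ approaches $N^{-1/2}$.

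Several of our tools are borrowed. The analysis of Nash welfare extends the exchange argument of Caragiannis et al.~\cite{CKM19}. The upper bound combines Spencer's pigeonhole method~\cite{Spe85}, bitwise rounding~\cite{LSV86}, recursive splitting~\cite{DS03}, and the separation of large from small goods in~\cite{MS22}. Mixed relative and additive errors are familiar from relative approximations in geometry~\cite{HS11}. Our lower bound uses replicated goods as in~\cite{MM26} and complementary partners as in~\cite{MS22,DlT26}.

\section{Preliminaries}
An instance has a finite set $M$ of goods and $n\ge2$ groups with $k$ agents each, so $N=nk$ agents in total. Smaller groups can be filled up with agents who value nothing. Every agent has a nonnegative additive valuation $u$. It is \emph{binary} if all goods have value $0$ or $1$, and an agent \emph{likes} the goods she values positively. An \emph{allocation} partitions all of $M$ into bundles $B_g$, one per group.

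For $\alpha\in(0,1]$ and an integer $c\ge0$, an allocation is, for a member of group $g$ with valuation $u$,
\begin{itemize}
\item \emph{$\alpha$-EF$c$} if for each group $h$ there is $R\subseteq B_h$ with $|R|\le c$ and $u(B_g)\ge\alpha\,u(B_h\setminus R)$;
\item \emph{PROP$c$} if there is $R\subseteq M\setminus B_g$ with $|R|\le c$ and $u(B_g\cup R)\ge u(M)/n$.
\end{itemize}
We write EF$c$ for $1$-EF$c$, and omit the agent when a property holds for everyone. The number $c^*(n,k,\alpha)$ is nondecreasing in $k$ and $\alpha$. It is at least $1$, as a single good liked by all agents shows.

An allocation is \emph{Pareto optimal} if no allocation is weakly better for all agents and strictly better for one. It is \emph{fractionally Pareto optimal (fPO)} if this remains true when the competing allocation may split goods, with utilities extended linearly. A \emph{maximum Nash welfare (MNW)} allocation first maximizes the number of agents with positive utility, and then the product of their utilities.

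\paragraph{Discrepancy.}
For a vector $w$, we write $w(S)=\sum_{a\in S}w_a$. Besides the inequalities of Hoeffding and Paley--Zygmund, we use three known results.

\begin{proposition}[Spencer~\cite{Spe85}]\label{prop:spencer}
For any $N$ vectors in $[0,1]^r$ with $1\le r\le N$, there is $\chi\in\{\pm1\}^r$ such that $|w\cdot\chi|=O(\sqrt{r\ln(eN/r)})$ for each of these vectors $w$.
\end{proposition}

\begin{proposition}[Kleitman~\cite{Kle66}]\label{prop:kleitman}
For an integer $d$ with $2d<m$, a subset of $\{\pm1\}^m$ of Hamming diameter at most $2d$ has at most $\sum_{i\le d}\binom mi$ elements.
\end{proposition}

\begin{proposition}[Manurangsi and Suksompong~\cite{MS22}]\label{prop:ms}
$c^*(n,k,1)=O(\sqrt N)$.
\end{proposition}

\section{Guarantees for Any Number of Groups}\label{sec:constant}
We first ask which pairs $(\alpha,c)$ can be promised to groups of size $k$ without knowing how many groups there are.

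\subsection{Existence of \texorpdfstring{$\frac1k$-EF$k$}{(1/k)-EFk} Allocations}
A simple approach is to ignore the groups. Compute an EF1 allocation among the $N$ individuals~\cite{LMMS04}, and then pool the bundles within each group. An agent can remove one good from each of the $k$ parts of another group's bundle, after which each part is worth no more to her than her own. This gives $\frac1k$-EF$k$ in polynomial time, even for monotone subadditive valuations.

Pooling makes no use of the fact that goods are shared, and it can be inefficient. Maximum Nash welfare gives the same guarantee together with Pareto optimality.

\begin{theorem}\label{thm:mnw}
For groups of size at most $k$, every MNW allocation is Pareto optimal and $\frac1k$-EF$k$.
\end{theorem}
\begin{proof}
A Pareto improvement would increase either the number of agents with positive utility or their product, so there is none.

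Fix a member of group $g$ with valuation $u$, let $U=u(B_g)$, and fix a group $h\ne g$. Let $J$ be the set of members of $h$ with positive utility, and let $u_j$ be the valuation of $j\in J$.

Suppose that $U=0$. Moving a good that our agent likes from $h$ to $g$ makes her utility positive. By optimality, it must reduce some $j\in J$ to zero, so it is the only good in $B_h$ that $j$ likes. There are at most $k$ such goods, and we remove them all.

Now suppose that $U>0$. We may assume $|B_h|>k$. For $a\in B_h$, set
\[
t(a)=\sum_{j\in J}\frac{u_j(a)}{u_j(B_h)},\qquad\text{so that}\qquad t(B_h)=|J|\le k.
\]
Let $R$ consist of $k$ goods of $B_h$ with the largest $t(a)$, and let $\tau$ be the largest value of $t$ on $B_h\setminus R$. Since $(k+1)\tau\le k$, we have $\tau<1$.

Moving a good $a\in B_h\setminus R$ to $g$ therefore keeps all of $J$ positive. By optimality, it makes no further agent positive. It multiplies the product of positive utilities by at least
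\[
\Big(1+\frac{u(a)}U\Big)\prod_{j\in J}\Big(1-\frac{u_j(a)}{u_j(B_h)}\Big)\ \ge\ \Big(1+\frac{u(a)}U\Big)\big(1-t(a)\big).
\]
This factor is at most $1$, so $u(a)/U\le t(a)/(1-t(a))\le t(a)/(1-\tau)$. Summing over $a$,
\[
\frac{u(B_h\setminus R)}U\le\frac{t(B_h)-t(R)}{1-\tau}\le\frac{k-k\tau}{1-\tau}=k.\qedhere
\]
\end{proof}

\subsection{Impossibility of Any Stronger Guarantee}
One might hope to trade the two parameters against each other, and to offer couples, say, $\frac23$-EF$100$ or $\frac1{100}$-EF1. Neither is possible.

The obstacle arises when the members of each group like disjoint random sets of goods. Some member then enjoys only a small part of her own bundle. Among the many other bundles, however, she will see one that is full of goods she likes.

\begin{lemma}\label{lem:blocks}
Let $2\le q\le k$ and $K\ge1$ be integers with $\lfloor n/2\rfloor>Kq^K\ln\!\big(qn(Kn)^K\big)$. Then
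\[
c^*(n,k,\alpha)\ \ge\ K-\frac1\alpha\Big\lfloor\frac{K-1}q\Big\rfloor\qquad\text{for all }\alpha\in(0,1].
\]
\end{lemma}
\begin{proof}
Take $m=(K-1)n+\lfloor n/2\rfloor$ goods, and let $t=\lceil\lfloor n/2\rfloor/K\rceil$. Call $q$ members of each group \emph{active}. Independently for each group and each good, one uniformly random active member values the good at $1$, and the other members value it at $0$.

Fix $t$ disjoint sets of $K$ goods, which we call blocks. A group \emph{misses} these blocks if it has an active member who does not like any block in its entirety. This has probability at most $q\exp(-tq^{-K})$, independently across groups. The probability that some $t$ disjoint blocks are missed by some $t$ groups is thus at most
\[
\big(m^K\,n\,q\exp(-tq^{-K})\big)^t<1.
\]
Fix valuations for which this does not happen.

Consider any allocation. Its bundles contain
\[
\sum_h\Big\lfloor\frac{|B_h|}K\Big\rfloor\ \ge\ \frac{m-(K-1)n}K=\frac{\lfloor n/2\rfloor}K
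\]
disjoint blocks, so we can select $t$ disjoint blocks, each inside one bundle. The number of groups with fewer than $K$ goods is at least $n-m/K=\lceil n/2\rceil/K$, and hence at least $t$. One of these groups does not miss the selected blocks. Some active member of it has utility at most $\lfloor(K-1)/q\rfloor$, yet she likes $K$ goods of another bundle. So $\alpha$-EF$c$ requires $\alpha(K-c)\le\lfloor(K-1)/q\rfloor$.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $k\ge2$ and $\alpha\in(0,1]$. Then $\alpha$-EF$c$ allocations exist for every number of groups of size $k$ if and only if $\alpha\le1/k$ and $c\ge k$. More precisely, for $n\ge n_0(k)$,
\[
c^*(n,k,\alpha)=k\ \text{ if }\alpha\le\frac1k,\qquad
c^*(n,k,\alpha)\ge\Big(1-\frac1{\alpha k}\Big)\Big\lfloor\frac{\ln n}{2\ln k}\Big\rfloor\ \text{ if }\alpha>\frac1k.
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:mnw}. For the lower bounds, apply Lemma~\ref{lem:blocks} with $q=k$, once with $K=k$ and once with $K=\lfloor\ln n/(2\ln k)\rfloor$. For fixed $k$, the right side of its hypothesis is $O(\log n)$ in the first case and $O(\sqrt n\log^3n)$ in the second. So the hypothesis holds for large $n$.
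\end{proof}

Large groups force a logarithmic number of goods as well, whatever the number of groups.

\begin{lemma}\label{lem:log}
For every fixed $\alpha\in(0,1)$, all $n\ge2$ and all $k>1/\alpha$, we have $c^*(n,k,\alpha)=\Omega_\alpha(\log N)$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:threshold} for group size $\lfloor1/\alpha\rfloor+1\le k$, together with $c^*\ge1$, gives $\Omega_\alpha(\log n)$. It remains to prove $\Omega(\log k)$, for which we may assume $k\ge4$.

Let $K=\lfloor\log_4k\rfloor$. Take $2K$ types of goods with $\lfloor n/2\rfloor$ copies each. For every set of $K$ types, every group has a binary agent who likes exactly those types. This is possible because $\binom{2K}K\le k$. The smallest bundle has at most $K$ goods, so one of these agents has utility $0$. She likes $K\lfloor n/2\rfloor\ge Kn/3$ goods, and some bundle contains at least $K/3$ of them. All of these must be removed.
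\end{proof}

\section{Factors Close to One}\label{sec:near}
We now determine the number of goods needed for $\alpha=1-\varepsilon$, simultaneously in all three parameters. Define
\[
\Psi(\varepsilon)=\frac{\ln(e+N\varepsilon^2)}\varepsilon,\qquad\Psi(0)=\infty.
\]

A natural first attempt is to assign each good to a random group and take a union bound over all pairs of an agent and a bundle. This leads to about $(\log N)/\varepsilon$ goods, which is too many by a logarithmic factor when $\varepsilon$ is near $N^{-1/2}$. Instead, we allow a random split to fail for a few agents. A pigeonhole argument cancels these failures and leaves only $O(\varepsilon^{-2})$ goods undecided.

\begin{theorem}\label{thm:main}
For all $n,k\ge2$ and $0\le\varepsilon\le1/4$,
\[
c^*(n,k,1-\varepsilon)=\Theta\big(\min\{\sqrt N,\ \Psi(\varepsilon)\}\big),
\]
with absolute constants. The lower bound holds for binary valuations.
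\end{theorem}
\begin{proof}[Proof sketch]
The complete proof is in Appendices~\ref{app:upper} and~\ref{app:lower}.

\emph{Upper bound.} We show that $N$ vectors with entries in $[0,1]$ can be split in any ratio, with relative error $\varepsilon$ and additive error $O(\Psi(\varepsilon))$. We apply this recursively, using accuracy about $\varepsilon/\sqrt t$ when the goods are destined for $t$ groups. Both kinds of error then form geometric series, so nothing is lost in passing from two bundles to $n$. Balancing each agent's best goods separately converts the additive error into removed goods.

\emph{Lower bound.} We take $K$ types of goods with about $n/2$ copies each, and pairs of agents who divide the types between them at random. Every bundle differs from the average bundle by at least $1/3$ in each type. Some pair therefore sees an imbalance of order $\sqrt{K\log(N/K)}$. Approximate envy freeness limits all imbalances to $O(\varepsilon K+c)$, and optimizing $K$ gives the bound.
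\end{proof}

\begin{corollary}\label{cor:fixed}
For every fixed $\alpha\in(0,1)$, all $n\ge2$ and all $k>1/\alpha$, we have $c^*(n,k,\alpha)=\Theta_\alpha(\log N)$.
\end{corollary}
\begin{proof}
Combine Lemma~\ref{lem:log} with Theorem~\ref{thm:main} for $\varepsilon=\min\{1/4,1-\alpha\}$.
\end{proof}

\section{Proportionality}\label{sec:prop}
G\"olz and Yaghoubizade~\cite{GY25} prove that couples always have an fPO allocation that is PROP1 for one partner and PROP2 for the other. We rule out two natural ways of going further.

\subsection{Impossibility of EF1 for One Partner and PROP1 for the Other}
If only one partner in each couple matters, EF1 is achievable. It is tempting to think that the other partner can be given proportionality at little cost. In fact, this is asymptotically as demanding as envy freeness for both.

\begin{theorem}\label{thm:mixed}
For every $n\ge200$, there are $n$ couples with binary valuations with the following property. If, in each couple, an allocation is EF$c$ for one partner and PROP$c$ for the other, then $c\ge\sqrt{\lfloor n/200\rfloor}/1152$. This holds even if the partners' roles are chosen together with the allocation.
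\end{theorem}

The order $\sqrt n$ is optimal by Proposition~\ref{prop:ms}. The proof, in Appendix~\ref{app:mixed}, uses the instances behind Theorem~\ref{thm:main}. Since only one partner compares bundles, we lose control of individual imbalances and bound their average instead.

\subsection{Impossibility of PROP1 and fPO}
For individuals, PROP1 is compatible with fPO; this is the case $k=1$ of the rounding theorem in~\cite{GY25}. For couples it is not.

\begin{theorem}\label{thm:fpo}
There is an instance with $12$ couples and $20$ goods in which no PROP1 allocation is fPO.
\end{theorem}
\begin{proof}
There are three clusters. Each has its own six goods $x_0,x_1,y_0,y_1,z_0,z_1$ and four couples, indexed by $(a,b)\in\{0,1\}^2$. The \emph{home goods} of couple $(a,b)$ are $x_a$, $y_b$ and $z_{a\oplus b}$ from its cluster, so each of these goods is at home with exactly two couples. There are also two extra goods $y^*$ and $z^*$. Each couple has the following values:
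\begin{center}
\begin{tabular}{lcccccccc}
\toprule
 & home $x$ & other $x$ & home $y$ & other $y$ & home $z$ & other $z$ & $y^*$ & $z^*$\\
\midrule
first partner & 11 & 10 & 11 & 10 & 0 & 0 & 11 & 0\\
second partner & 11 & 10 & 0 & 0 & 11 & 10 & 0 & 11\\
\bottomrule
\end{tabular}
\end{center}
Every agent's proportional share is $133/12>11$, so a PROP1 allocation gives every agent a good she likes. The twelve first partners like the same thirteen goods. Hence one of them has two liked goods and the others have one. The same is true of the second partners.

Now give every couple half of each of its home goods. In addition, give $y^*$ to the couple whose first partner had two liked goods, and $z^*$ to the couple whose second partner did. In this fractional allocation, each agent's utility is $11$ times the number of liked goods she had before. This is a Pareto improvement unless the original allocation placed all eighteen cluster goods at home.

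Suppose that it did. Choose a cluster whose couples hold neither extra good. There, $x_0$ and $x_1$ serve two couples. The remaining couples $(0,b)$ and $(1,b')$ each need both their home $y$ and their home $z$. If $b=b'$, they need the same $y$. Otherwise, they need the same $z$. This is a contradiction.
\end{proof}

The instance does have PROP1 allocations: give six couples one $x$ each, and the other six a $y$ and a $z$ each. But it shows that no algorithm that always outputs fPO allocations can establish PROP1 for couples. This includes the iterative-rounding algorithm of~\cite{GY25} with any fPO starting point and any rule for eliminating agents.

\section{Conclusion}
Small groups do admit an envy guarantee that is independent of the number of groups. The best one is $\frac1k$-EF$k$, and maximum Nash welfare provides it. Any better fixed factor below one costs logarithmically many goods. The known $\sqrt N$ barrier appears only when the factor is within about $N^{-1/2}$ of one.

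Several questions remain. Our upper bound for $\varepsilon$ near $N^{-1/2}$ uses the pigeonhole principle, and we have not made it algorithmic. We have not determined how the constant in Corollary~\ref{cor:fixed} behaves as $\alpha$ decreases to $1/k$. Finally, the conjecture of G\"olz and Yaghoubizade that couples always have a PROP1 allocation is not resolved here.

\section*{Appendix}
\appendix

\section{Proof of Theorem~\ref{thm:main}: Upper Bound}\label{app:upper}
By Proposition~\ref{prop:ms}, it suffices to prove $c^*=O(\Psi(\varepsilon))$ for $\varepsilon>0$. In the next three lemmas, $W$ is a list of $N$ vectors with entries in $[0,1]$. We use that $\Psi(\varepsilon)\ge1$ for $\varepsilon\le1$, and that
\begin{equation}\label{eq:scale}
\Psi(\varepsilon/s)\le s\,\Psi(\varepsilon)\qquad\text{for all }s\ge1.
\end{equation}

\subsection{Splitting into Two Parts}
\begin{lemma}\label{lem:partial}
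Let the vectors in $W$ be indexed by a set $F$ of size $m\le N$, and let $\lambda\ge1$. There is $\chi\in\{-1,0,1\}^F$ with at most $5Ne^{-\lambda/2}$ zeros such that $|w\cdot\chi|\le2\sqrt{\lambda w(F)}$ for all $w\in W$.
\end{lemma}
\begin{proof}
Zero vectors can be ignored. Let $\Delta_w=2\sqrt{\lambda w(F)}$, and draw $\sigma\in\{\pm1\}^F$ uniformly. Since $\|w\|_2^2\le w(F)$, Hoeffding's inequality gives
\[
\Pr\big[|w\cdot\sigma|\ge j\Delta_w\big]\le2e^{-2j^2\lambda}\qquad(j=1,2,\dots).
\]
If $Ne^{-\lambda}<1$, then $2Ne^{-2\lambda}<1$, and some $\sigma$ works by a union bound. So assume $Ne^{-\lambda}\ge1$.

Let $b_w(\sigma)$ be $(w\cdot\sigma)/\Delta_w$ rounded toward zero. Summing the tail bounds gives $\mathbb E\|b(\sigma)\|_1\le3Ne^{-2\lambda}$. Hence at least half of all $\sigma$ have $\|b(\sigma)\|_1\le s$, where $s=6Ne^{-2\lambda}$. The number of integer vectors with $N$ coordinates and $\ell_1$-norm at most $s$ is at most
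\[
e^{\lambda s}\Big(\sum_{j\in\mathbb Z}e^{-\lambda|j|}\Big)^N\le\exp\big(3Ne^{-\lambda}\big)\big(1+4e^{-\lambda}\big)^N\le\exp\big(7Ne^{-\lambda}\big).
\]
So $b$ is constant on a set $\mathcal S$ of at least $2^m\exp(-8Ne^{-\lambda})$ sign vectors.

Let $D$ be the Hamming diameter of $\mathcal S$. If $D\le m-2$, apply Proposition~\ref{prop:kleitman} with $d=\lceil D/2\rceil$. Together with Hoeffding's inequality, it gives $|\mathcal S|\le2^m\exp(-(m-2d)^2/(2m))$. Therefore
\[
m-D\le m-2d+1\le\sqrt{16mNe^{-\lambda}}+1\le5Ne^{-\lambda/2}.
\]
The final bound also holds if $D\ge m-1$. Take $\sigma,\sigma'\in\mathcal S$ at distance $D$, and let $\chi=(\sigma-\sigma')/2$. This vector has $m-D$ zeros. Since $b_w(\sigma)=b_w(\sigma')$, we have $|w\cdot\sigma-w\cdot\sigma'|\le2\Delta_w$, and so $|w\cdot\chi|\le\Delta_w$.
\end{proof}

\begin{lemma}\label{lem:split}
There is an absolute constant $C$ with the following property. Let the vectors in $W$ be indexed by any finite set $S$, and let $p\in[0,1]$ and $\varepsilon\in(0,1]$. Then there is $S'\subseteq S$ with
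\[
|w(S')-p\,w(S)|\le\varepsilon\,w(S)+C\Psi(\varepsilon)\qquad\text{for all }w\in W.
\]
\end{lemma}
\begin{proof}
We first show that every $F\subseteq S$ with $|F|\le N$ has a signing $\chi\in\{\pm1\}^F$ with
\begin{equation}\label{eq:sign}
\Big|\sum_{a\in F}w_a\chi_a\Big|\le\varepsilon\,w(S)+O(\Psi(\varepsilon))\qquad\text{for all }w\in W.
\end{equation}
Let $L=\ln(e+N\varepsilon^2)$, and apply Lemma~\ref{lem:partial} with $\lambda=2L$. The error is at most $2\sqrt{2Lw(S)}\le\varepsilon w(S)+2\Psi(\varepsilon)$, and at most $\min\{N,5/\varepsilon^2\}$ coordinates remain unsigned. Sign these using Proposition~\ref{prop:spencer}. As $r\ln(eN/r)$ increases on $(0,N]$, this adds an error of $O(\sqrt L/\varepsilon)=O(\Psi(\varepsilon))$. This proves~\eqref{eq:sign}.

Next take a vertex $x$ of the polytope $\{x\in[0,1]^S: w\cdot x=p\,w(S)\text{ for all }w\in W\}$, which contains the constant vector $p$. At most $N$ coordinates of $x$ are fractional. Round them to multiples of $2^{-\ell}$, with $\ell$ so large that each $w\cdot x$ changes by at most $1$.

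For $j=\ell,\ell-1,\dots,1$, let $F$ be the set of coordinates that are odd multiples of $2^{-j}$, and add $2^{-j}\chi$ to them, with $\chi$ as in~\eqref{eq:sign}. After this step, all coordinates are multiples of $2^{-(j-1)}$ in $[0,1]$. Integral coordinates never change, so $|F|\le N$ throughout. We end with the indicator vector of a set $S'$. Since $\sum_j2^{-j}<1$, the total error is at most $\varepsilon w(S)+O(\Psi(\varepsilon))+1$.
\end{proof}

\subsection{Splitting into Many Parts}
\begin{lemma}\label{lem:multi}
Let the vectors in $W$ be indexed by $M$, and let $\varepsilon\in(0,1]$. For every $n$, there is a partition $B_1,\dots,B_n$ of $M$ with
\[
\Big|w(B_h)-\frac{w(M)}n\Big|\le\varepsilon\,\frac{w(M)}n+O(\Psi(\varepsilon))\qquad\text{for all }w\in W\text{ and all }h.
\]
\end{lemma}
\begin{proof}
Let $\eta=\varepsilon/24$. To divide a set $S$ into $t\ge2$ bundles, apply Lemma~\ref{lem:split} with $p=\lfloor t/2\rfloor/t$ and accuracy $\eta/\sqrt t$. Then divide the two parts recursively into $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ bundles.

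Fix $w$ and a path from the root of the recursion to a leaf. At a node $(S,t)$, put
\[
\mu=w(S)/t,\qquad y=\eta\mu+C\Psi(\eta).
\]
The next node has $t'$ bundles, where $t/3\le t'\le2t/3$. By Lemma~\ref{lem:split} and~\eqref{eq:scale}, its values $\mu'$ and $y'$ satisfy
\[
|\mu'-\mu|\le\frac{\eta\sqrt t\,\mu+C\sqrt t\,\Psi(\eta)}{t'}\le\frac3{\sqrt t}\,y,\qquad y'\le\Big(1+\frac{3\eta}{\sqrt t}\Big)y.
\]
Over the internal nodes of the path,
\[
\sum\frac3{\sqrt t}\le\frac3{\sqrt2}\sum_{j\ge0}\Big(\frac23\Big)^{j/2}<12.
\]
So $y$ never exceeds $e^{12\eta}\le2$ times its value $y_0$ at the root. The total change in $\mu$ is therefore at most
\[
24y_0=\varepsilon\,\frac{w(M)}n+24C\Psi(\varepsilon/24),
\]
and the claim follows from~\eqref{eq:scale}.
\end{proof}

\subsection{From Additive Error to Removed Goods}
Let $0<\varepsilon\le1/4$ and $\delta=\varepsilon/2$. Lemma~\ref{lem:multi}, applied to any $2N$ vectors with accuracy $\delta$, has additive error at most some $D=O(\Psi(\varepsilon))$, where we take $D\ge1$. Let $Q=\lceil4D\rceil$. By adding worthless goods, assume $|M|\ge Qn$.

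For an agent with valuation $u$, let $H$ be a set of her $Qn$ best goods, and let $\tau$ be the smallest value in $H$. She contributes two vectors. One is the indicator vector of $H$. The other, $w$, equals $u/\tau$ outside $H$ and $0$ on $H$; if $\tau=0$, we set $w=0$. Take the partition that Lemma~\ref{lem:multi} provides for these $2N$ vectors.

Fix an agent, and let $\mu=w(M)/n$. Every bundle contains between $(1-\delta)Q-D\ge2D$ and $(1+\delta)Q+D=O(D)$ goods of $H$. For any two groups $g$ and $h$,
\begin{align*}
u(B_g)&\ge\tau\big(2D+(1-\delta)\mu-D\big)=\tau\big((1-\delta)\mu+D\big),\\
u(B_h\setminus H)&\le\tau\big((1+\delta)\mu+D\big).
\end{align*}
Since $(1-\varepsilon)(1+\delta)\le1-\delta$, we get $u(B_g)\ge(1-\varepsilon)\,u(B_h\setminus H)$. Only $O(\Psi(\varepsilon))$ goods were removed from $B_h$.\qed

\section{Proof of Theorem~\ref{thm:main}: Lower Bound}\label{app:lower}
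\subsection{The Instance}
Take $K$ types of goods with $\lfloor n/2\rfloor$ copies each. Let $\rho=\lfloor n/2\rfloor/n\in[1/3,1/2]$, so the average bundle has $\rho K$ goods. Divide each group into $\lfloor k/2\rfloor$ pairs; a leftover agent values nothing. There are at least $N/3$ pairs.

Each pair draws an independent uniform vector $\sigma\in\{\pm1\}^K$. Its two agents have binary valuations $u_+$ and $u_-$, and like the types with $\sigma_j=+1$ and $\sigma_j=-1$, respectively. Their proportional shares $s_\pm=u_\pm(M)/n$ add up to $\rho K$. For a bundle $B$ with $z_j$ goods of type $j$, define
\[
\dev_\sigma(B)=\sum_{j=1}^K\sigma_j(z_j-\rho).
\]
Then
\begin{equation}\label{eq:dev}
2\big(u_\pm(B)-s_\pm\big)=\big(|B|-\rho K\big)\pm\dev_\sigma(B).
\end{equation}
The bundles with at most $K$ goods give rise to at most $\binom{2K}K\le4^K$ vectors $z$.

\begin{lemma}\label{lem:tail}
Fix a bundle $B$. Then $\Pr[|\dev_\sigma(B)|\ge\sqrt K/6]\ge3/16$. If $K=\lambda b$ for positive integers $\lambda$ and $b$, then also $\Pr[\dev_\sigma(B)\ge\lambda\sqrt b/6]\ge16^{-\lambda}$.
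\end{lemma}
\begin{proof}
Let $X$ be the sum of $\sigma_j(z_j-\rho)$ over any $b$ types. Since $|z_j-\rho|\ge1/3$, we have $\mathbb EX^2\ge b/9$. Also $\mathbb EX^4\le3(\mathbb EX^2)^2$. By the Paley--Zygmund inequality,
\[
\Pr\big[|X|\ge\sqrt b/6\big]\ge\Pr\big[X^2\ge\tfrac14\mathbb EX^2\big]\ge\frac{(3/4)^2}3=\frac3{16}.
\]
Taking $b=K$ gives the first claim. By symmetry, $\Pr[X\ge\sqrt b/6]\ge1/16$. Applying this to $\lambda$ disjoint sets of $b$ types gives the second.
\end{proof}

\subsection{Bounding the Imbalance}
\begin{lemma}\label{lem:lower}
Let $\lambda$ and $b$ be positive integers with $N\ge96^\lambda b$ and $\varepsilon\sqrt b\le1/120$. Then $c^*(n,k,1-\varepsilon)\ge\lambda\sqrt b/240$.
\end{lemma}
\begin{proof}
Let $K=\lambda b$. For a fixed bundle $B$, the probability that no pair has $\dev_\sigma(B)\ge\lambda\sqrt b/6$ is at most
\[
\exp\big(-16^{-\lambda}N/3\big)\le\exp\big(-6^\lambda b/3\big)\le e^{-2K}<4^{-K}.
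\]
So we can fix the valuations such that every bundle with at most $K$ goods has such a pair.

Consider a $(1-\varepsilon)$-EF$c$ allocation, and let $d=\varepsilon K+2c$. For every member of a group $g$ and every group $h$,
\begin{equation}\label{eq:ef}
u(B_h)\le(1+2\varepsilon)\,u(B_g)+c.
\end{equation}
Add~\eqref{eq:ef} for the two agents of a pair in the group with the smallest bundle. This shows that every bundle satisfies
\[
|B_h|\le(1+2\varepsilon)\rho K+2c\le\rho K+d.
\]
Substituting this size bound back into~\eqref{eq:ef}, every agent's envy is bounded by
\[
u(B_h)-u(B_g)\le2\varepsilon(\rho K+d)+c\le2d.
\]
Averaging over $h$ shows that every agent receives at least her share minus $2d$. For a pair in group $g$, it follows that $u_+(B_g)=|B_g|-u_-(B_g)\le s_++3d$, and hence
\begin{equation}\label{eq:five}
u_+(B_h)\le s_++5d\qquad\text{for every pair and every }h.
\end{equation}

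We claim that $d\ge\lambda\sqrt b/60$. This is clear if $d>K/2$. Otherwise, the largest bundle $B$ satisfies $\rho K\le|B|\le K$, so some pair has $\dev_\sigma(B)\ge\lambda\sqrt b/6$. By~\eqref{eq:dev} and~\eqref{eq:five}, $5d\ge\lambda\sqrt b/12$, which proves the claim. Finally,
\[
2c=d-\varepsilon\lambda b\ge\lambda\sqrt b\,\Big(\frac1{60}-\frac1{120}\Big).\qedhere
\]
\end{proof}

It remains to choose the parameters. If $N<96$, the lower bound in Theorem~\ref{thm:main} follows from $c^*\ge1$. If $1/120<\varepsilon\le1/4$, then $\Psi(\varepsilon)=O(\log N)$, and the bound follows from Lemma~\ref{lem:log} with $\alpha=3/4$. Otherwise, set
\[
b=\Big\lfloor\min\Big\{\frac N{96},\ \frac1{(120\varepsilon)^2}\Big\}\Big\rfloor\ge1,\qquad\lambda=\Big\lfloor\log_{96}\frac Nb\Big\rfloor\ge1.
\]
These satisfy the hypotheses of Lemma~\ref{lem:lower}. If the minimum is $N/96$, then $\lambda\sqrt b=\Omega(\sqrt N)$. If not, then $\sqrt b=\Omega(1/\varepsilon)$ and
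\[
N/b\ge\max\{96,\ 120^2N\varepsilon^2\}\ge e+N\varepsilon^2,
\]
so $\lambda\sqrt b=\Omega(\Psi(\varepsilon))$.\qed

\section{Proof of Theorem~\ref{thm:mixed}: Envy Freeness for One Partner}\label{app:mixed}
Use the instance of Appendix~\ref{app:lower} with $k=2$ and $K=\lfloor n/200\rfloor$, and write $\dev_g$ for the deviation seen by couple $g$.

Fix a bundle $B$. By Lemma~\ref{lem:tail} and Hoeffding's inequality, the probability that fewer than $n/8$ couples have $|\dev_g(B)|\ge\sqrt K/6$ is at most $e^{-n/128}<4^{-K}$. So we can fix valuations under which every bundle with at most $K$ goods has at least $n/8$ such couples. The average bundle has at most $K/2$ goods, so at least half of the bundles in any allocation have at most $K$ goods. Every allocation therefore satisfies
\begin{equation}\label{eq:total}
\sum_{g,h}|\dev_g(B_h)|\ge\frac n2\cdot\frac n8\cdot\frac{\sqrt K}6=\frac{n^2\sqrt K}{96}.
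\end{equation}

Now take an allocation as in the theorem. Every agent receives at least her share minus $c$. For a PROP$c$ agent this is immediate, and for an EF$c$ agent it follows by averaging over the bundles. Thus the numbers $x_h=|B_h|-\rho K$ are at least $-2c$. They sum to zero, so $\sum_h|x_h|\le4cn$.

Let $u$ be the valuation and $s$ the share of the EF$c$ partner in couple $g$. Since the other partner receives at least $\rho K-s-c$, we have $u(B_g)\le s+x_g+c$. By EF$c$,
\[
u(B_h)-s\le x_g+2c\qquad\text{for all }h.
\]
The left sides sum to zero and the right side is nonnegative, so $\sum_h|u(B_h)-s|\le2n(x_g+2c)$. By~\eqref{eq:dev},
\[
\sum_h|\dev_g(B_h)|\le2\sum_h|u(B_h)-s|+\sum_h|x_h|\le4nx_g+12cn.
\]
Summing over $g$ bounds the left side of~\eqref{eq:total} by $12cn^2$. Hence $c\ge\sqrt K/1152$.\qed

\end{document}
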